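\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsfonts,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremalph}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\rmax}{\mathbb{R}_{\max}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title{An elementary proof of the tropical upper bound theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Allamigeon, Gaubert and Katz proved that the number of extreme rays of a tropical polyhedral cone obeys a bound of McMullen type. Their proof and its later variant by Joswig and Loho both rest on the classical upper bound theorem. We obtain the same bound by linear algebra alone. Each extreme ray yields a basic solution of a linear program, and each basic solution yields two products of reduced costs, one of which has small degree. These products form two linearly independent families of polynomials, and the bound is the sum of the dimensions of two spaces of polynomials. No general position argument is needed.
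\end{abstract}

\maketitle

\section{Introduction}

The largest possible number of vertices of a polytope of given dimension, with a given number of facets, was determined by McMullen. For vertices, his upper bound theorem reads as follows.

\begin{theoremalph}[\cite{mcmullen}]
A $d$-dimensional polytope defined by $n$ inequalities has at most $U(n,d)$ vertices, where
\[
U(n,2k):=\binom{n-k}{k}+\binom{n-k-1}{k-1}\enspace ,\qquad
U(n,2k+1):=2\binom{n-k-1}{k}\enspace .
\]
\end{theoremalph}

The same counting problem arises in tropical convexity, where linear combinations are formed with the operations $\max$ and $+$. Background can be found in the work of Cohen, Gaubert and Quadrat~\cite{CGQ} and of Develin and Sturmfels~\cite{DS}. Extreme rays in this setting were studied by Gaubert and Katz~\cite{GK} and by Butkovi\v{c}, Schneider and Sergeev~\cite{BSS}. Their number was bounded by Allamigeon, Gaubert and Katz, in the result that we reprove here.

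\begin{theorem}[{\cite[Theorem~1]{AGK}}]\label{th-main}
Let $d\geq 1$ and $p\geq 0$. An intersection of $p$ tropical half-spaces of $(\R\cup\{-\infty\})^d$ has at most $U(p+d,d-1)$ extreme rays.
\end{theorem}

The bound equals $\binom{p+k+1}{k}+\binom{p+k}{k-1}$ when $d=2k+1$, and $2\binom{p+k}{k-1}$ when $d=2k$. In both cases,
\begin{equation}\label{e-U}
U(p+d,d-1)=\binom{p+\ceil{d/2}}{p+1}+\binom{p+\floor{d/2}}{p+1}\enspace .
\end{equation}
The two terms are the dimensions of the spaces of polynomials in $p+1$ variables of degree less than $\ceil{d/2}$ and less than $\floor{d/2}$, respectively. This is the form in which the bound will appear.

In~\cite{AGK}, the tropical cone is approximated by classical cones, McMullen's theorem is applied to each of them, and generators are recovered by extracting convergent subsequences. The shortest derivation that we know is due to Joswig and Loho~\cite[Theorem~17]{JL}. They replace the limit by a single cone over a field of generalized Puiseux series, a point of view going back to Develin and Yu~\cite{DY}. This field is real closed, so the theory of polyhedra transfers to it, McMullen's theorem included. In both derivations, all the counting is left to the classical theorem. The usual proof of the latter perturbs the polytope into a simple one, introduces the $h$-vector, shows that it is independent of the shelling used to compute it, derives the Dehn--Sommerville relations, and compares the $h$-vector of the polytope with those of its facets, see~\cite[Lecture~8]{ziegler} for the polar version.

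The proof given here uses neither McMullen's theorem nor any of these steps. It also needs no transfer principle, no compactness argument, and no Minkowski theorem, classical or tropical. In Section~\ref{sec-lift}, we attach to each extreme ray a basic solution of a system of $p+1$ linear equations over an ordered field. In Section~\ref{sec-count}, we count the basic solutions in half a page, by means of two triangular matrices.

Several ingredients are borrowed. The lifted system, with its factor $d$, is that of~\cite{AGK}, read over a non-archimedean field as in~\cite{ABGJ,JL}, and the minimal support argument applied to it is standard in linear programming. Ordering the vertices by a linear form, and then reversing the order, is the polar of an idea of~\cite{mcmullen}. Dimension counts were brought to the subject by Stanley~\cite{stanley}. The closest antecedents of Section~\ref{sec-count} are the proofs of the classical theorem by Alon and Kalai~\cite{AK} and by Clarkson~\cite{clarkson}. The former apply to a shelling of a simplicial sphere an inequality on pairs of sets, itself proved by a triangularity argument in multilinear algebra. The latter turns the vertices of a simple polytope into local minima in an arrangement of hyperplanes, by linear programming duality, and counts these by random sampling.

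Our contribution is an observation that we have not seen elsewhere: the dual linear program already supplies the triangular matrices. The reduced costs are the factors of the polynomials, and the dual solutions are the points at which to evaluate them. This argument applies to degenerate systems as they stand.

\section{From the extreme rays of a tropical cone to basic solutions}\label{sec-lift}

We write $\rmax:=\R\cup\{-\infty\}$, and $x\oplus x'$ for the entrywise maximum of two vectors of $\rmax^d$. An intersection of $p$ \emph{tropical half-spaces} is the set $\sC$ of solutions $x\in\rmax^d$ of a system
\begin{equation}\label{e-C}
\max_{1\leq j\leq d}(a_{ij}+x_j)\leq\max_{1\leq j\leq d}(b_{ij}+x_j)\enspace ,\qquad 1\leq i\leq p\enspace ,
\end{equation}
with arbitrary coefficients $a_{ij},b_{ij}\in\rmax$. A vector $x\in\sC$ other than $(-\infty,\dots,-\infty)$ is \emph{extreme} if, whenever $x=x'\oplus x''$ with $x',x''\in\sC$, one of $x',x''$ equals $x$. Its \emph{extreme ray} consists of the vectors obtained by adding the same constant to all its entries.

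Let $\K$ be the field of quotients of finite sums of terms $\gamma t^\alpha$, where $\gamma,\alpha\in\R$ and $t$ is an indeterminate. Every non-zero $f\in\K$ has a leading term $\gamma t^\alpha$, with $\gamma\neq0$, to which it is equivalent as $t\to+\infty$. We set $\val f:=\alpha$, and we declare $f$ to be positive if $\gamma>0$. By convention, $\val 0=-\infty$ and $t^{-\infty}=0$. Leading terms multiply, and positive leading terms cannot cancel in a sum. Hence $\K$ is an ordered field, and
\begin{equation}\label{e-val}
\val(f+g)=\max(\val f,\val g)\enspace ,\qquad \val(fg)=\val f+\val g\enspace ,\qquad\text{for } f,g\geq 0\enspace .
\end{equation}

Let $\sQ$ be the cone of vectors $w=(y,s)\in\K^d\times\K^p$ with non-negative entries such that
\begin{equation}\label{e-Q}
s_i+\sum_{1\leq j\leq d}t^{a_{ij}}y_j=d\sum_{1\leq j\leq d}t^{b_{ij}}y_j\enspace ,\qquad 1\leq i\leq p\enspace ,
\end{equation}
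and put $\pi(w):=(\val y_1,\dots,\val y_d)$. By~\eqref{e-val}, we have $\pi(w'+w'')=\pi(w')\oplus\pi(w'')$ on $\sQ$.

Moreover, $\pi(\sQ)=\sC$. Indeed, if $w\in\sQ$, applying $\val$ to~\eqref{e-Q} shows that $\pi(w)$ satisfies~\eqref{e-C}. Conversely, given $x\in\sC$, take $y_j:=t^{x_j}$. For every $i$, each of the $d$ terms $t^{a_{ij}}y_j$ is at most the largest of the terms $t^{b_{ij}}y_j$, so the element $s_i$ defined by~\eqref{e-Q} is non-negative. Thus $(y,s)\in\sQ$ and $\pi(y,s)=x$.

To the $p$ homogeneous equations~\eqref{e-Q} we append the normalization $w_1+\dots+w_{p+d}=1$. We write the resulting system as $Mw=q$, where $M$ is a $(p+1)\times(p+d)$ matrix and $q=(0,\dots,0,1)^{\top}$. The \emph{support} of a vector over $\K$ is the set of indices of its non-zero entries.

\begin{definition}[Basic solution]
A solution $w$ of a system $Mw=q$ is called \emph{basic} if its entries are non-negative and the columns of $M$ indexed by its support are linearly independent.
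\end{definition}

\begin{lemma}\label{lem-lift}
Every extreme ray of $\sC$ is the ray of $\pi(w)$ for some basic solution $w$ of $Mw=q$.
\end{lemma}

\begin{proof}
Let $x$ be extreme. Among the vectors $w\in\sQ$ such that $\pi(w)=x$, choose one of minimal support. Suppose that $Mh=0$ for some $h\neq0$ whose support is contained in that of $w$. The entries of $h$ add up to zero, so both signs occur among them. Hence there are a largest $\mu>0$ with $w+\mu h\geq0$ and a largest $\nu>0$ with $w-\nu h\geq 0$, each being the minimum of finitely many ratios $w_j/|h_j|$. Then
\[
w=\frac{\nu}{\mu+\nu}(w+\mu h)+\frac{\mu}{\mu+\nu}(w-\nu h)
\]
is the sum of two vectors $w',w''\in\sQ$ of strictly smaller support. Since $x=\pi(w')\oplus\pi(w'')$ is extreme, one of $\pi(w'),\pi(w'')$ equals $x$, contrary to the choice of $w$.

The columns indexed by the support of $w$ are therefore independent. As $\pi(w)=x$, the vector $w$ is non-zero. Dividing it by the sum of its entries gives a basic solution, and only adds a real constant to the entries of $\pi(w)$.
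\end{proof}

\section{Bounding the number of basic solutions}\label{sec-count}

The count uses nothing about the system except its size and its rank.

\begin{prop}\label{prop-count}
Let $M$ be a $(p+1)\times(p+d)$ matrix of rank $p+1$ over an ordered field $\K$, and let $q\in\K^{p+1}$. Then $Mw=q$ has at most $U(p+d,d-1)$ basic solutions.
\end{prop}

\begin{proof}
A basic solution is determined by its support, so there are finitely many of them. Since $\K$ is infinite, there is a row vector $c\in\K^{p+d}$ such that the values $cw$, for $w$ basic, are distinct. For a row vector $\lambda$ of $p+1$ variables, consider the vector of \emph{reduced costs}
\[
z(\lambda):=c-\lambda M\enspace ,
\]
whose entries $z_j(\lambda)$ are polynomials of degree at most one.

Given a basic solution $w$, complete the columns indexed by its support to a family of $p+1$ independent columns of $M$. Let $\lambda_w\in\K^{p+1}$ be the point at which the $p+1$ corresponding entries of $z$ vanish. Then $z(\lambda_w)$ vanishes on the support of $w$, and it has at most $d-1$ non-zero entries. For every basic solution $v$, we have $M(v-w)=0$, and so
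\begin{equation}\label{e-cost}
cv-cw=z(\lambda_w)(v-w)=\sum_{1\leq j\leq p+d}z_j(\lambda_w)\,v_j\enspace .
\end{equation}
We attach to $w$ the two polynomials
\[
F_w^+(\lambda):=\prod_{j:\;z_j(\lambda_w)>0}z_j(\lambda)\enspace ,\qquad
F_w^-(\lambda):=\prod_{j:\;z_j(\lambda_w)<0}z_j(\lambda)\enspace ,
\]
an empty product being equal to $1$. Neither of them vanishes at $\lambda_w$.

If $cv>cw$, the sum in~\eqref{e-cost} has a positive term. Since $v\geq0$, its index $j$ satisfies $z_j(\lambda_w)>0$ and $v_j>0$. The first inequality says that $z_j$ is a factor of $F_w^+$, and the second one implies that $z_j(\lambda_v)=0$. Hence $F_w^+(\lambda_v)=0$. When the basic solutions are ordered by the values of $c$, the matrix $(F_w^+(\lambda_v))_{w,v}$ is thus triangular with non-zero diagonal entries, so the polynomials $F_w^+$ are linearly independent. Likewise, if $cv<cw$, a negative term in~\eqref{e-cost} gives $F_w^-(\lambda_v)=0$, so the polynomials $F_w^-$ are linearly independent.

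The polynomials of degree less than $m$ in $p+1$ variables form a space of dimension $\binom{p+m}{p+1}$. Consequently, at most $\binom{p+\ceil{d/2}}{p+1}$ basic solutions satisfy $\deg F_w^+<\ceil{d/2}$, and at most $\binom{p+\floor{d/2}}{p+1}$ satisfy $\deg F_w^-<\floor{d/2}$. Every basic solution satisfies at least one of these two conditions, because $\deg F_w^++\deg F_w^-\leq d-1$. The bound follows from~\eqref{e-U}.
\end{proof}

Theorem~\ref{th-main} can now be deduced. We may assume that $\sC$ has an extreme ray, so that, by Lemma~\ref{lem-lift}, the system $Mw=q$ of Section~\ref{sec-lift} has a solution $w$. The first $p$ rows of $M$ are independent, owing to the variables $s_i$. They vanish on $w$, whereas the last row does not, so $M$ has rank $p+1$. By Lemma~\ref{lem-lift}, there are no more extreme rays than basic solutions, and by Proposition~\ref{prop-count}, there are at most $U(p+d,d-1)$ of the latter. Theorem~\ref{th-main} is proved.\qed

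\begin{example}
Take $d=3$ and the single inequality $x_2\leq\max(x_1,x_3)$. Equation~\eqref{e-Q} reads $s_1+y_2=3y_1+3y_3$. With $c=(0,1,1,0)$, we have $z_1=z_3-1$ and $z_4=z_2-1$, and $z_2,z_3$ are affine coordinates on the plane of the vectors $\lambda$. The four extreme rays, listed by increasing value of $cw$, give the following data.
\[
\begin{array}{c|c|c|c|c}
\pi(w) & 4w & z(\lambda_w) & F_w^+ & F_w^-\\ \hline
(0,-\infty,-\infty) & (1,0,0,3) & (0,1,1,0) & z_2z_3 & 1\\
(-\infty,-\infty,0) & (0,0,1,3) & (-1,1,0,0) & z_2 & z_1\\
(0,0,-\infty) & (1,3,0,0) & (0,0,1,-1) & z_3 & z_4\\
(-\infty,0,0) & (0,3,1,0) & (-1,0,0,-1) & 1 & z_1z_4
\end{array}
\]
The last three polynomials $F_w^+$ form a basis of the polynomials of degree less than $2$, and the first polynomial $F_w^-$ spans the constants. This accounts for the value $U(4,2)=3+1$.
\end{example}

\begin{remark}
The slacks of the inequalities identify a real polytope of dimension $d-1$, defined by $p+d$ inequalities, with the set of non-negative solutions of a system of rank $p+1$. Its vertices become the basic solutions. Proposition~\ref{prop-count} therefore also reproves the classical statement recalled in the introduction. McMullen's theorem bounds the numbers of faces of the other dimensions as well, which we do not treat and which Theorem~\ref{th-main} does not require.
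\end{remark}

\end{document}
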